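\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\PT}{\mathcal P_T}
\newcommand{\PTp}{\mathcal P_{T^\perp}}
\newcommand{\PL}{\mathcal P_{\cL}}
\newcommand{\Xn}{X^\natural}
\newcommand{\Zn}{Z^\natural}
\newcommand{\fro}[1]{\|#1\|_{\mathsf F}}
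\newcommand{\sh}[1]{\|#1\|_{\#}}

\begin{document}
\title{Blind Super-Resolution of Point Sources with Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In blind super-resolution, $r$ point sources are observed through unknown point spread functions lying in a known $s$-dimensional subspace. Mao and Chen proved that projected gradient descent on the vectorized Hankel lift recovers the target from $n\gtrsim s^2r^2\kappa^2\log^2(sn)$ samples, where $\kappa$ is the condition number. Under the same assumptions, we show that a projected gradient method with soft thresholding converges linearly once $n\gtrsim sr\log(sn)$, and that no method can succeed with a smaller order of samples. The same bound holds for nuclear norm minimization, for which $sr\log^4(sn)$ was known. We also give a non-convex method with rank-$r$ iterates whose error bound halves at every step once $n\gtrsim sr\log^4(sn)$, uniformly over all incoherent targets and stably under noise. None of these bounds involves $\kappa$.
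\end{abstract}

\section{Introduction}
Blind super-resolution asks for the locations and amplitudes of point sources when only low-frequency samples are available and the point spread functions (PSFs) are not known. It is a model for uncalibrated microscopy, radar and multi-user communication. If the PSFs lie in a known subspace, the samples are linear measurements of an $s\times n$ matrix whose block Hankel lift has rank $r$.

The first guarantees were obtained for atomic norm minimization \cite{chi,ytw}. Chen, Gao, Mao and Wei \cite{vhl} then introduced the Vectorized Hankel Lift (VHL), which minimizes the nuclear norm of the lifted matrix. Mao and Chen \cite{mc} replaced this semidefinite program by a projected gradient method, PGD--VHL. Their sample bound is quadratic in $s$, $r$ and $\kappa$, although their experiments point to linear growth in $s$ and $r$. The goal of this paper is to determine the right order of the sample size, including the logarithm, and to reach it by a gradient method.

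\subsection{Comparisons with Related Work and Main Contributions}
The closest results are those of \cite{mc,vhl}. They are compared with ours in Table~\ref{tab}, where $\mu_0$ and $\mu$ are the incoherence parameters of Assumptions~\ref{as:B} and~\ref{as:Z}.

\begin{table}[ht]
\centering
\caption{Orders of the sample size and of the number of iterations for relative accuracy $\epsilon$.}\label{tab}
\smallskip
\begin{tabular}{lll}
\hline
 & Samples & Iterations\\
\hline
VHL \cite{vhl} & $\mu_0\mu sr\log^4(sn)$ & convex program\\
PGD--VHL \cite{mc} & $\mu_0^2\mu s^2r^2\kappa^2\log^2(sn)$ & $(\mu_0\mu sr\kappa)^2\log(1/\epsilon)$\\
Theorem~\ref{thm:opt} & $\mu_0\mu sr\log(sn)$ & $\mu_0^2\mu s^2r\log(sn)\log(1/\epsilon)$\\
Theorem~\ref{thm:low} (lower bound, $\mu=4$) & $\mu_0 sr\log(sn)$ & any method\\
Theorem~\ref{thm:fast} & $\mu_0\mu sr\log^4(sn)$ & $\log(1/\epsilon)$\\
\hline
\end{tabular}
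\end{table}

Other non-convex methods for this model include fast iterative hard thresholding \cite{zcg} and vanilla and scaled gradient descent \cite{lcz,chen24}. Scaling removes $\kappa$ from the number of iterations. To our knowledge, however, all these analyses need a sample size that is at least quadratic in $r$ and grows with $\kappa$.

Linear dependence on the rank is known for non-convex methods in other models: Gaussian matrix sensing \cite{sz}, Hankel recovery from dense Gaussian measurements \cite{wcxy}, and unstructured matrix completion \cite{cly}. For the last problem, Hariri \cite{hariri} and Yan et al.\ \cite{yan} recently showed that nuclear norm minimization needs only one logarithm. They use a Neumann sum and U-statistics, respectively, in place of the golfing scheme \cite{gross}. These results do not cover our model, which has two additional difficulties. Each column of the target is measured exactly once, so the measurements are not identically distributed. Moreover, the anti-diagonals near the corners of a Hankel matrix are short, and each dyadic range of lengths can contribute as much variance as the whole interior.

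Our first contribution is the optimal sample bound, together with a matching lower bound. The proof builds an exact dual certificate, in the sense of \cite{cr}, by a Gaussian elimination that reveals one measurement at a time, from the longest anti-diagonal to the shortest. All quantities in the elimination are martingales. The idea of analyzing a randomized elimination as a martingale appears, for Laplacian systems, in the work of Kyng and Sachdeva \cite{ks}. Our second contribution is a variant of singular value projection \cite{jmd} that penalizes singular vectors concentrated near the edges. It converges from zero at a constant rate, with a sample size linear in $s$ and $r$ up to logarithms.

\subsection{Organization and Notation}
Sections~\ref{sec:prob} and~\ref{sec:alg} describe the model and the algorithms. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:opt}--\ref{sec:fast}. Section~\ref{sec:aux} collects the concentration inequalities, and Section~\ref{sec:conc} concludes.

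We write $A^*$ for the conjugate transpose and $\langle A,A'\rangle=\tr(A^*A')$. The spectral (or Euclidean), Frobenius and nuclear norms are $\|\cdot\|$, $\fro{\cdot}$ and $\|\cdot\|_*$. The $k$-th singular value $\sigma_k(A)$ is zero if $k$ exceeds the rank. The letters $C,c_0,c_1,\dots$ denote absolute constants, and $C$ may change between occurrences.

Let $n\ge2$ and $n_1+n_2=n+1$. For $X=[x_0,\dots,x_{n-1}]\in\C^{s\times n}$, the lift $\cH(X)\in\C^{sn_1\times n_2}$ has $s\times1$ blocks
\[
\cH(X)_{a,a'}=x_{a+a'},\qquad 0\le a<n_1,\quad 0\le a'<n_2 .
\]
The column $x_j$ occurs $w_j=\min\{j+1,n-j,n_1,n_2\}$ times. Put $D=\diag(\sqrt{w_j})$ and $\cG(X)=\cH(XD^{-1})$, so that $\cG^*\cG=\cI$. The left inverse $\cH^\dagger$ of $\cH$ averages the blocks on each anti-diagonal, and $\cH\cH^\dagger=\cG\cG^*$ is an orthogonal projection.

\section{Problem formulation}\label{sec:prob}
Consider sources at $\tau_k\in[0,1)$ with amplitudes $d_k$, for $1\le k\le r$. The Fourier samples of the $k$-th PSF form the vector $Bh_k$, where $B\in\C^{n\times s}$ is known and has rows $b_j^*$. As in \cite{vhl,mc}, the data are
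\begin{equation}\label{eq:model}
y_j=b_j^*x^\natural_j,\qquad x^\natural_j=\sum_{k=1}^r d_kh_ke^{-2\pi\imath\tau_kj},\qquad 0\le j<n .
\end{equation}
We abbreviate this to $y=\cA(\Xn)$. The task is to recover $\Xn$, from which the locations can be computed by MUSIC \cite{vhl}.

\begin{assumption}\label{as:Z}
The matrix $\Zn=\cH(\Xn)$ has rank $r$ and compact singular value decomposition $U\Sigma V^*$. The $s\times r$ blocks $U_a$ of $U$ and the rows $V_{a'}$ of $V$ satisfy
\[
\fro{U_a}^2\le\nu,\qquad \|V_{a'}\|^2\le\nu,\qquad\text{where }\nu:=\mu r/n .
\]
\end{assumption}

The condition number is $\kappa=\sigma_1(\Zn)/\sigma_r(\Zn)$. The projection onto the tangent space $T$ at $\Zn$ is $\PT(A)=UU^*A+AVV^*-UU^*AVV^*$. We also use the operator
\[
\cR=\cG\cA^*\cA\cG^*+(\cI-\cG\cG^*).
\]
It is the Hessian of the loss $f(Z)=\frac12\|Dy-\cA\cG^*(Z)\|^2+\frac12\fro{(\cI-\cG\cG^*)(Z)}^2$ underlying PGD--VHL.

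Next we group the anti-diagonals by length. Let $n_0=\min\{n_1,n_2\}$. Assumption~\ref{as:Z} gives $r\le\nu n_0$, so $\mu\ge1$, and $n_0\ge2$ under our sample conditions. Define $m$ by $2^{m+1}\le n_0<2^{m+2}$, and define the \emph{bands}
\[
I_\ell=\{j:2^\ell\le w_j<2^{\ell+1}\}\quad(0\le\ell<m),\qquad I_m=\{j:w_j\ge2^m\}.
\]
Thus $2^\ell\le w_j<2^{\ell+2}$ on every $I_\ell$. The \emph{depth} of block row $a$ is $\min\{a+1,n_1-a\}$, and that of column $a'$ is $\min\{a'+1,n_2-a'\}$. For $\ell<m$, let $P_\ell$ and $Q_\ell$ be the coordinate projections onto the block rows and the columns of depth less than $2^{\ell+1}$. Let $P^\circ_\ell$ and $Q_\ell^\circ$ be those for depths in $(2^{\ell-1},2^{\ell+1})$. For $\ell=m$, all four are identities.

If $a+a'=j\in I_\ell$ with $\ell<m$, the two depths add up to $w_j+1$. Hence every matrix $A$ supported on the anti-diagonals in $I_\ell$ satisfies
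\begin{equation}\label{eq:supp}
A=P_\ell AQ_\ell,\qquad A=P^\circ_\ell A+(I-P^\circ_\ell)AQ^\circ_\ell .
\end{equation}
The definitions and the inequality $r\le \nu n_0$ also give
\begin{equation}\label{eq:proj}
\sum_\ell P^\circ_\ell\preceq3I,\qquad \sum_\ell Q^\circ_\ell\preceq3I,\qquad
\fro{P_\ell U}^2\le2^{\ell+2}\nu,\qquad\fro{Q_\ell V}^2\le2^{\ell+2}\nu .
\end{equation}

\section{Algorithms: projected gradient descent}\label{sec:alg}
Let $\cS_\lambda$ replace each singular value $\sigma$ by $\max\{\sigma-\lambda,0\}$ \cite{ccs}. The map $Z\mapsto\cS_\lambda(Z)$ is a unit gradient step for the function $\min_S\{\lambda\|S\|_*+\frac12\fro{Z-S}^2\}$. Algorithm~\ref{alg:1} follows this step by the projection $\PL$ onto the affine space $\cL=\{\cH(X):\cA(X)=y\}$. To compute $\PL(Z)$, take $X=\cH^\dagger(Z)$, add $b_j(y_j-b_j^*x_j)/\|b_j\|^2$ to each column with $b_j\ne0$, and apply $\cH$. The parameter $K=\mu_0s$ bounds $\|b_j\|^2$. Each step needs only $\bar r+1$ singular triplets of a block Hankel matrix.

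\begin{algorithm}[ht]
\caption{Projected gradient descent with soft thresholding}\label{alg:1}
\begin{algorithmic}
\State Input: $\cA$, $y$, $K$ and an integer $\bar r$
\State $Z_0=\PL(0)$,\quad $\delta_0=\sqrt2\,\|Dy\|$
\For{$t=0,1,\dots$}
\State $\lambda_t=\max\{\delta_t/(4\bar r\sqrt K),\ \sigma_{\bar r+1}(Z_t)\}$
\State $Z_{t+1}=\PL(\cS_{\lambda_t}(Z_t))$,\quad $\delta_{t+1}=(1-\frac1{16K\bar r})^{1/2}\delta_t$
\EndFor
\State Output: $X_t=\cH^\dagger(Z_t)$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:2} takes the gradient step $W=Z_t-\nabla f(Z_t)$ and then returns to rank $r$. A low-rank matrix supported in a corner can be invisible to the measurements, so the truncation carries a penalty on the edges. It is defined through
\[
\Omega=\sum_{\ell=0}^m2^{-\ell}Q_\ell,\qquad \omega=4(m+1)\nu,\qquad q=\lceil n\omega\rceil=\cO(\mu r\log n).
\]

\begin{algorithm}[ht]
\caption{Projected gradient descent with edge-penalized truncation}\label{alg:2}
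\begin{algorithmic}
\State Input: $\cA$, $y$, $r$, $\mu$ and a noise level $\varepsilon\ge0$
\State $X_0=0$,\quad $Z_0=0$,\quad $\delta_0=\|Dy\|+\varepsilon$
\For{$t=0,1,\dots$}
\State $\delta_{t+1}=\max\{\delta_t/2,\,20\varepsilon\}$,\quad $W=\cH\big(X_t+\cA^*(y-\cA(X_t))\big)$
\State Choose any orthogonal projection $\Pi$ with $\|(I-\Pi)W\Omega^{-1/2}\|\le2\sigma_{2q}(W\Omega^{-1/2})$
\State Compute $r$ leading orthonormal eigenvectors of $W^*\Pi W-(\delta_{t+1}^2/\omega)\,\Omega$
\State Let $\widehat V$ consist of those with positive eigenvalue
\State $Z_{t+1}=W\widehat V\widehat V^*$,\quad $X_{t+1}=\cH^\dagger(Z_{t+1})$
\EndFor
\end{algorithmic}
\end{algorithm}

Here ``leading'' refers to the algebraically largest eigenvalues. The choice $\Pi=I$ is allowed, but a projection of low rank is cheaper. Multiplying a vector by $W$ or $W^*$ costs $\cO(sn\log n)$ flops by the FFT. Randomized subspace iteration with $\cO(q)$ vectors and $\cO(\log(sn))$ passes gives an admissible $\Pi$ of rank $\cO(q)$ with high probability \cite{hmt}. The diagonal of $\Omega$ takes at most $m+1$ values. Restricting the range of $W^*\Pi$ to its level sets gives an invariant subspace of dimension $\cO(q\log n)$, which contains all eigenvectors with positive eigenvalue. One iteration therefore costs $\cO(\mu^2sr^2n)$ flops up to logarithmic factors. For bounded $\mu$, this matches a step of PGD--VHL up to logarithms.

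\section{Main results}\label{sec:main}
We use the random subspace model of \cite{mc}.

\begin{assumption}\label{as:B}
The vectors $b_j$ are independent samples from a distribution $F$ on $\C^s$ with $\E\,b_jb_j^*=I_s$ and $\|b_j\|_\infty^2\le\mu_0$.
\end{assumption}

\begin{theorem}\label{thm:opt}
Fix $\Xn$, and let Assumptions~\ref{as:Z} and~\ref{as:B} hold. Suppose that
\begin{equation}\label{eq:n}
n\ge c_0\,\mu_0\mu sr\log(sn),
\end{equation}
and let $\bar r\ge c_0\mu_0\mu sr\log(sn)$ be an integer. With probability at least $1-(sn)^{-10}$, Algorithm~\ref{alg:1} satisfies
\[
\fro{\cH(X_t-\Xn)}^2\le3\Big(1-\frac1{16\mu_0s\bar r}\Big)^t\fro{\Zn}^2\qquad\text{for all }t\ge0 .
\]
On the same event, $\Xn$ is the unique minimizer of $\|\cH(X)\|_*$ subject to $\cA(X)=y$.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $\mu_0\ge1$, $\mu_0s\ge2$, $n\ge2r$ and $|n_1-n_2|\le1$. There is a distribution $F$ obeying Assumption~\ref{as:B} with the following property. For every estimator based on $(B,y)$, possibly randomized, there is a target of the form \eqref{eq:model}, obeying Assumption~\ref{as:Z} with $\mu=4$, on which exact recovery fails with probability at least
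\[
\frac{\chi}{1+\chi},\qquad\text{where }\chi=sr\exp\Big(-\frac{4n}{\mu_0sr}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:fast}
Let Assumption~\ref{as:B} hold and let $n\ge c_0\mu_0\mu sr\log^4(sn)$. With probability at least $1-(sn)^{-10}$, the following holds simultaneously for all $\Xn$ obeying Assumption~\ref{as:Z}, all $\varepsilon\ge0$, and all $y$ with $\|D(y-\cA(\Xn))\|\le\varepsilon$. Algorithm~\ref{alg:2} satisfies
\[
\fro{\cH(X_t-\Xn)}\le2^{2-t}\fro{\Zn}+60\,\varepsilon\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:low}, success with probability above $1/2$ requires $n\ge\frac14\mu_0sr\log(sr)$. Success with probability $1-(sn)^{-10}$ requires $n\ge2\mu_0sr\log(sn)$. So for bounded $\mu$, condition \eqref{eq:n} is sharp in $\mu_0$, $s$, $r$ and the logarithm. We do not claim that the factor $\mu$ is necessary.
\end{remark}

\begin{remark}
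Condition \eqref{eq:n} improves the bound of \cite{mc} by the factor $\mu_0sr\kappa^2\log(sn)$. It improves that of \cite{vhl} by $\log^3(sn)$, and it does not need the lower bound on $\|b_j\|$ assumed there. The choice $\bar r=n$ is always admissible, so Algorithm~\ref{alg:1} can be run without knowing $r$ or $\mu$.
\end{remark}

\begin{remark}
Take $s=1$, and let $b_j$ equal $\pi_0^{-1/2}$ with probability $\pi_0$ and zero otherwise. This is Hankel matrix completion, with $\mu_0=1/\pi_0$. Theorem~\ref{thm:opt} shows that $\pi_0n\gtrsim\mu r\log n$ observed entries suffice, compared with $\mu r\log^4n$ in \cite{cc}. Theorem~\ref{thm:fast} gives a non-convex guarantee linear in $r$, whereas those of \cite{cww18,cww19} are quadratic.
\end{remark}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}
The proof has a probabilistic part and a deterministic part. They are stated in the next two lemmas and proved in Sections~\ref{sec:cert} and~\ref{sec:step}. Note that $K=\mu_0s\ge1$.

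\begin{lemma}\label{lem:cert}
Under the hypotheses of Theorem~\ref{thm:opt}, the following hold with probability at least $1-(sn)^{-10}$.
\begin{enumerate}
\item[(i)] $\|\PT(\cR-\cI)\PT\|\le1/2$.
\item[(ii)] There is a matrix $Y$ such that the $j$-th column of $\cH^\dagger(Y)$ is a multiple of $b_j$ for every $j$, and
\[
\PT(Y)=UV^*,\qquad\|\PTp(Y)\|\le c_1\sqrt{K\nu\log(sn)} .
\]
Here $c_1$ does not depend on $c_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
Suppose that (i) and (ii) hold, with $\|\PTp(Y)\|\le1/2$ and $\fro{Y}^2\le\bar r/16$. Then $\Zn$ is the unique minimizer of $\|\cdot\|_*$ on $\cL$. Moreover, in Algorithm~\ref{alg:1}, $\fro{Z_t-\Zn}\le\delta_t$ implies $\fro{Z_{t+1}-\Zn}\le\delta_{t+1}$.
\end{lemma}

For large $c_0$, the matrix in (ii) has $\|\PTp(Y)\|\le1/2$ and $\fro Y^2\le r+c_1^2nK\nu\log(sn)\le\bar r/16$. Since $\|Dy\|^2=\langle\Zn,\cR(\Zn)\rangle$, part (i) gives $\fro{\Zn}^2\le\delta_0^2\le3\fro{\Zn}^2$. Since $\Zn\in\cL$, we have $\fro{Z_0-\Zn}\le\fro{\Zn}\le\delta_0$. The theorem follows by induction, because $Z_t=\cH(X_t)$.

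\subsection{Proof of Lemma~\ref{lem:cert}}\label{sec:cert}
We identify $\C^{s\times n}$ with $(\C^s)^n$, and regard
\[
M=\cH^\dagger\PT\cH\qquad\text{and}\qquad N=\cG^*\PT\cG
\]
as matrices with $s\times s$ blocks. They are related by $M_{ik}=\sqrt{w_k/w_i}\,N_{ik}$. Let $u=\cH^\dagger(UV^*)$. We need two deterministic lemmas, proved in Sections~\ref{sec:kernel} and~\ref{sec:hankel}.

\begin{lemma}\label{lem:kernel}
Under Assumption~\ref{as:Z} the following hold.
\begin{enumerate}
\item[(a)] $\|N_{ik}\|\le2\nu$, and $\sum_i\|N_{ik}h\|^2\le2\nu\|h\|^2$ for all $h\in\C^s$.
\item[(b)] $\|u_i\|\le\nu$ and $\sum_{i\in I_\ell}\|u_i\|^2\le4\nu$.
\item[(c)] For each $i$ there is a splitting $M_{ik}=M'_{ik}+M''_{ik}$ such that
\[
\|M'_{ik}\|\le2\nu,\qquad\sum_k\|h^*M'_{ik}\|^2\le4\nu\|h\|^2,\qquad\sum_\ell\max_{k\in I_\ell}\|M''_{ik}\|^2\le12\nu^2 .
\]
\item[(d)] Let $M_{I_\ell,k}$ be the vertical stack of the blocks $M_{ik}$, $i\in I_\ell$. Then $\sum_{\ell'\ge\ell}\max_{k\in I_{\ell'}}\|M_{I_\ell,k}\|^2\le96\nu$.
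\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:hankel}
For $z\in\C^{s\times n}$ put $\hat z_\ell(\theta)=\sum_{k\in I_\ell}z_ke^{\imath k\theta}$. Then
\[
\|\cH(z)\|\le14\max_\theta\Big(\sum_\ell\|\hat z_\ell(\theta)\|^2\Big)^{1/2},
\]
where $\theta$ runs over $8n$ equispaced points of $[0,2\pi)$.
\end{lemma}

Throughout the proof,
\[
\xi_j=b_jb_j^*-I_s,\qquad\gamma=8K\nu,\qquad p=20\log(sn).
\]
By \eqref{eq:n}, $p\gamma\le160/c_0$ is as small as we wish, and $n$ is as large as we wish.

Part (i) is known \cite{vhl}, and we recall the argument. Let $\cG_j$ be the restriction of $\cG$ to the $j$-th column, so that $\|\PT\cG_j\|^2=\|N_{jj}\|\le2\nu$. The operator in (i) is the sum of the independent centered terms $\PT\cG_j\xi_j\cG_j^*\PT$. We have $\|\xi_j\|\le K$ and $\E\,\xi_j^2\preceq KI$. So each term, and also the sum of the second moments, has norm at most $2K\nu$. Lemma~\ref{lem:bern} gives (i) with probability at least $1-(sn)^{-11}$. The rest of this subsection proves (ii).

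\paragraph{Reduction to finite supports.}
The probability measures on $\{\|b\|^2\le K\}$ with $\E\,bb^*=I_s$ form a compact, convex, metrizable set. It is cut out of the positive measures by $s^2+1$ real linear equations. An extreme point is therefore supported on at most $s^2+1$ points, since otherwise the masses of $s^2+2$ disjoint sets could be perturbed in two opposite directions. By Choquet's theorem, $F$ is a mixture of extreme points.

We condition on the component from which each $b_j$ is drawn. The $b_j$ are then independent and isotropic, and take values in a fixed set $\cB$ of at most $n(s^2+1)$ vectors of norm at most $\sqrt K$. For a matrix $A$ with $s$ columns define
\[
[A]=\max_{b\in\cB}\|Ab\|.
\]
Isotropy gives $\|A\|\le\fro A\le[A]\le\sqrt K\|A\|$.

Let $S$ be a fixed matrix with $|b^*Sb'|\le1/2$ for all $b,b'\in\cB$. Let $\zeta$ be either $(I-S)^{-1}\xi_j$ or its adjoint. We claim that, for a fixed matrix $A$ and a fixed $x\in\C^s$,
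\begin{equation}\label{eq:basic}
\E\,\zeta=0,\qquad\|A\zeta x\|\le4[A][x^*],\qquad\E\|A\zeta x\|^2\le4[A]^2\|x\|^2 .
\end{equation}
Indeed, $\|Sb\|\le[(Sb)^*]\le1/2$ on $\cB$. Hence $\|S\|\le1/2$ and $[AS]\le[A]/2$, and so $[A(I-S)^{-1}]\le2[A]$. Moreover,
\[
\|A\xi_jx\|\le2[A][x^*],\qquad\E\|A\xi_jx\|^2\le\E\|Ab_j\|^2|b_j^*x|^2\le[A]^2\|x\|^2 .
\]
Replacing $A$ by $A(I-S)^{-1}$, or $x^*$ by $x^*(I-S)^{-1}$, proves \eqref{eq:basic}.

\paragraph{Order and stopping.}
Relabel the anti-diagonals as $1,\dots,n$ so that $w_1\ge\dots\ge w_n$. The bands then appear in the order $I_m,\dots,I_0$. A quantity is \emph{known at time $t$} if it depends only on $b_1,\dots,b_{t-1}$.

Steps 1, 3 and 4 below establish, for each $t$, bounds that are known at time $t$. In every martingale we multiply the $j$-th increment by the indicator that all bounds introduced so far hold at times $1,\dots,j$. This preserves the martingale property, and it lets us use those bounds when estimating increments and conditional variances. We then apply Lemma~\ref{lem:mart} and check that its conclusion implies the bounds at the next time. Outside the exceptional events of that lemma, induction shows that every indicator equals one. The lemma is used $\cO((sn)^5)$ times, so the exceptional events have total probability at most $C(sn)^5e^{-p}\le(sn)^{-11}$.

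Call a martingale \emph{of scale $\alpha$} if its increments have norm at most $C\gamma\alpha$ and the conditional second moments of their norms add up to at most $C\gamma\alpha^2$. By Lemma~\ref{lem:mart}, outside an event of probability $e^{-p}$ its norm is at most
\begin{equation}\label{eq:scale}
C(\sqrt{p\gamma}+p\gamma)\,\alpha\le\alpha/2 .
\end{equation}

\paragraph{Step 1: the elimination.}
Define recursively
\begin{equation}\label{eq:elim}
\Theta^t_{ik}=N_{ik}-\sum_{j<\min\{i,k,t\}}\Theta_{ij}\zeta_j\Theta_{jk},\qquad\Theta_{ik}:=\Theta_{ik}^{\min\{i,k\}} .
\end{equation}
Here $\zeta_j=(I-\Theta_{jj})^{-1}\xi_j$ if the bounds
\begin{equation}\label{eq:good}
|b^*\Theta^t_{ik}b'|\le\gamma,\qquad\sum_{i'}\|\Theta^t_{i'k}b\|^2\le\gamma,\qquad\sum_{k'}\|b^*\Theta^t_{ik'}\|^2\le\gamma
\end{equation}
hold for all $t\le j$, all $i,k$ and all $b,b'\in\cB$. Otherwise $\zeta_j=0$. The matrix $\Theta^t$ is known at time $t$, and its first $t$ block rows and columns agree with those of $\Theta$. Thus \eqref{eq:basic} applies to $\zeta_j$ conditionally on the past.

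We show that \eqref{eq:good} holds at all times. By Lemma~\ref{lem:kernel}(a), the Hermitian matrix $N$ satisfies it with $\gamma/4$ in place of $\gamma$. By \eqref{eq:basic}, the increments $b^*\Theta_{ij}\zeta_j\Theta_{jk}b'$ are at most $4\gamma^2$. Their conditional variances add up to at most $4\gamma^2\sum_j\|\Theta_{jk}b'\|^2\le4\gamma^3$, where the sum is bounded by \eqref{eq:good} at the last time before stopping. So this martingale has scale $\gamma$.

For the vector $(\Theta^t_{ik}b)_i$, the increments are $-A_j\zeta_j\Theta_{jk}b$. Here $A_j$ stacks the blocks $\Theta_{ij}$ with $i>j$, so $[A_j]\le\sqrt\gamma$. The increments are at most $4\gamma^{3/2}$ and the total variance is at most $4\gamma^2$. So the scale is $\sqrt\gamma$. The rows are treated in the same way after taking adjoints. Now \eqref{eq:scale} gives \eqref{eq:good}.

\paragraph{Step 2: the certificate.}
Let $L$, $\Lambda$ and $R$ be the strictly lower, diagonal and strictly upper block parts of the matrix $(\sqrt{w_k/w_i}\,\Theta_{ik})_{i,k}$. Let $\zeta=\diag(\zeta_j)$. Then \eqref{eq:elim} reads
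\begin{equation}\label{eq:LU}
M=L+\Lambda+R+L\zeta R .
\end{equation}
Define
\[
v=(I+L\zeta)^{-1}u,\qquad z=(I+\zeta R)^{-1}\zeta v,\qquad Y=UV^*+\PTp\cH(z).
\]
Both inverses exist by triangularity. We have $z=\zeta(v-Rz)$ and, by \eqref{eq:LU}, $Mz=L\zeta v+\Lambda z+Rz$. Therefore
\[
\cH^\dagger(Y)=u+z-Mz=v-Rz+(I-\Lambda)z=\big(I+(I-\Lambda)\zeta\big)(v-Rz).
\]
By Step 1, $I+(I-\Lambda)\zeta=\diag(b_jb_j^*)$. So the $j$-th column of $\cH^\dagger(Y)$ is a multiple of $b_j$. Clearly $\PT(Y)=UV^*$ and $\|\PTp(Y)\|\le\|\cH(z)\|$. It remains to bound $\|\cH(z)\|$.

\paragraph{Step 3: test functionals.}
Let $\phi=(\phi_1,\dots,\phi_n)$ be a deterministic block row whose blocks have $s$ columns. Put $\rho=\phi(I+\zeta R)^{-1}$. Then
\begin{equation}\label{eq:rho}
\rho_k=\phi_k-\sum_{j<k}\rho_j\zeta_jR_{jk},\qquad\phi z=\sum_j\rho_j\zeta_jv_j,
\end{equation}
and $\rho_k$ is known at time $k$. We prove two estimates, to be used for the $\cO(n|\cB|+n\log n)$ choices of $\phi$ in Steps 4 and 5.

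First, suppose that $[\phi_k]\le\alpha_\ell$ for $k\in I_\ell$. Put $\bar\alpha_\ell=\sum_{\ell'\ge\ell}2^{(\ell-\ell')/2}\alpha_{\ell'}$. Then
\begin{equation}\label{eq:env}
[\rho_k]\le2\bar\alpha_\ell\quad(k\in I_\ell),\qquad\|\bar\alpha\|_2\le4\|\alpha\|_2,\qquad\|\bar\alpha\|_\infty\le4\|\alpha\|_\infty .
\end{equation}
The last two bounds follow from Young's inequality. For the first, let $j<k$ with $j\in I_{\ell'}$, so that $\ell'\ge\ell$. The bound at time $j$ gives
\[
\sqrt{w_k/w_j}\,[\rho_j]\le2\cdot2^{(\ell-\ell')/2}\cdot2\bar\alpha_{\ell'}\le4\bar\alpha_\ell .
\]
By \eqref{eq:basic} and \eqref{eq:good}, the martingale $(\rho_k-\phi_k)b$ has increments at most $16\gamma\bar\alpha_\ell$ and total variance at most $64\gamma\bar\alpha_\ell^2$. It has scale $\bar\alpha_\ell$, which proves \eqref{eq:env}.

Second, suppose that the $\phi_k$ are row vectors with $[\phi_k]\le\gamma$ and $\sum_k\|\phi_k\|^2\le\gamma$. Then
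\begin{equation}\label{eq:l2}
[\rho_k]\le8\gamma,\qquad\sum_k\|\rho_k\|^2\le4\gamma .
\end{equation}
The first bound is a case of \eqref{eq:env}. For the second, let $\rho^t_k=\phi_k-\sum_{j<\min\{k,t\}}\rho_j\zeta_jR_{jk}$. We prove $\|\rho^t\|^2\le4\gamma$ at every time $t$. The adjoint of the $j$-th increment is $-A_j\zeta_j^*\rho_j^*$, where $A_j$ stacks the blocks $R_{jk}^*$ with $k>j$. Since $w_k\le w_j$, \eqref{eq:good} gives $[A_j]\le\sqrt\gamma$. The increments are thus at most $32\gamma^{3/2}$, and the total variance is at most $4\gamma\sum_j\|\rho_j\|^2\le16\gamma^2$. The scale is $\sqrt\gamma$, which proves \eqref{eq:l2}.

\paragraph{Step 4: bounding $v$.}
Let $v^t_i=u_i-\sum_{j<\min\{i,t\}}L_{ij}\zeta_jv_j$. This is known at time $t$, and it equals $v_i$ for $i\le t$. We show that at all times
\begin{equation}\label{eq:v}
[(v^t_i)^*]\le2\sqrt K\nu,\qquad\sum_{i\in I_\ell}\|v_i^t\|^2\le16\nu .
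\end{equation}
By Lemma~\ref{lem:kernel}(b), $u$ satisfies these bounds with $\sqrt K\nu$ and $4\nu$. By \eqref{eq:LU},
\[
L_{ik}=M_{ik}-\sum_{j<k}L_{ij}\zeta_jR_{jk}\qquad(k<i).
\]
This is the recursion \eqref{eq:rho} for the $i$-th block row of $M$.

Fix $i$ and $b\in\cB$. Let $\rho'$ and $\rho''$ correspond to $\phi_k=b^*M'_{ik}$ and $\phi_k=b^*M''_{ik}$. Then $b^*L_{ij}=\rho'_j+\rho''_j$ for $j<i$. By Lemma~\ref{lem:kernel}(c), $\rho'$ obeys \eqref{eq:l2}, while \eqref{eq:env} gives $\sum_\ell\max_{j\in I_\ell}[\rho''_j]^2\le C\gamma^2$. Hence the martingale $b^*(v^t_i-u_i)$ has increments at most $C\gamma\sqrt K\nu$. We apply \eqref{eq:basic} to $v_j^*\zeta_j^*(\rho'_j)^*$ and to $\rho''_j\zeta_jv_j$, and find that its total variance is at most
\[
8\sum_j[v_j^*]^2\|\rho'_j\|^2+8\sum_j[\rho''_j]^2\|v_j\|^2\le C\gamma K\nu^2+C\gamma^2\nu\le C\gamma K\nu^2 .
\]
So it has scale $\sqrt K\nu$, which gives the first bound in \eqref{eq:v}.

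Next fix $\ell$. Take $\phi_k=M_{I_\ell,k}$ for $k$ in the bands $\ell'\ge\ell$, and $\phi_k=0$ otherwise. For $i\in I_\ell$ and $j<i$, the matrix $L_{ij}$ is the $i$-th block of $\rho_j$. Lemma~\ref{lem:kernel}(d) and \eqref{eq:env} give $\sum_{\ell'}\max_{j\in I_{\ell'}}[\rho_j]^2\le C\gamma$. Hence the martingale $(v^t_i-u_i)_{i\in I_\ell}$ has increments at most $C\sqrt\gamma\sqrt K\nu\le C\gamma\sqrt\nu$. Its total variance is at most $4\sum_j[\rho_j]^2\|v_j\|^2\le C\gamma\nu$. So it has scale $\sqrt\nu$, which gives the second bound in \eqref{eq:v}.

\paragraph{Step 5: bounding $\|\cH(z)\|$.}
Fix one of the points $\theta$ in Lemma~\ref{lem:hankel}. We have $\hat z_\ell(\theta)=\phi^\ell z$, where $\phi^\ell_k$ is a unimodular multiple of $I_s$ for $k\in I_\ell$ and is zero otherwise. By \eqref{eq:env}, the corresponding $\rho^\ell$ satisfies
\[
[\rho_j^\ell]\le2\sqrt K\,2^{(\ell'-\ell)/2}\,\mathbf 1_{\{\ell'\le\ell\}}\qquad(j\in I_{\ell'}).
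\]
By \eqref{eq:rho}, the vector $(\hat z_\ell(\theta))_\ell$ is the sum of the martingale differences $(\rho^\ell_j\zeta_jv_j)_\ell$. By \eqref{eq:basic} and \eqref{eq:v}, they have norm at most $CK\nu\le C\gamma$. Their total variance is at most $CK\sum_j\|v_j\|^2\le C\gamma(m+1)$.

The variance in a fixed direction does not contain the factor $m+1$. For a unit vector $(g_\ell)_\ell$, it is at most
\[
4\sum_j\Big[\sum_\ell g_\ell^*\rho_j^\ell\Big]^2\|v_j\|^2\le CK\nu\sum_{\ell'}\Big(\sum_{\ell\ge\ell'}2^{(\ell'-\ell)/2}\|g_\ell\|\Big)^2\le C\gamma .
\]
Lemmas~\ref{lem:mart} and~\ref{lem:hankel} now give
\[
\|\cH(z)\|\le C\big(\sqrt{\gamma(m+1)}+\sqrt{p\gamma}+p\gamma\big)\le C\sqrt{p\gamma},
\]
because $m+1\le p$. This proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}
Let $\Delta\in\cL-\Zn$. Then $\Delta=\cH(X)$ with $b_j^*x_j=0$ for all $j$. Hence $\cR(\Delta)=0$, and $\langle Y,\Delta\rangle=0$ by (ii). Using (i) and $0\preceq\cR\preceq K\cI$, we get
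\[
\tfrac12\fro{\PT\Delta}^2\le\langle\PT\Delta,\cR\PT\Delta\rangle=\langle\PTp\Delta,\cR\PTp\Delta\rangle\le K\fro{\PTp\Delta}^2 .
\]
Consequently
\begin{equation}\label{eq:inj}
\fro\Delta\le2\sqrt K\,\fro{\PTp\Delta}.
\end{equation}
Every matrix $S$ satisfies $\|S\|_*\ge\Re\langle UV^*,S\rangle+\|\PTp S\|_*$. Since $\langle Y,\Zn\rangle=\|\Zn\|_*$, it follows that
\begin{equation}\label{eq:sub}
\|S\|_*-\|\Zn\|_*\ge\Re\langle Y,S-\Zn\rangle+\tfrac12\|\PTp S\|_* .
\end{equation}
Taking $S=\Zn+\Delta$ and using \eqref{eq:inj} proves uniqueness.

Now let $\Delta=Z_t-\Zn$, $S=\cS_{\lambda_t}(Z_t)$ and $G=Z_t-S$. Then $\|G\|\le\lambda_t$ and $\langle G,S\rangle=\lambda_t\|S\|_*$. Also $\langle Y,S-\Zn\rangle=-\langle Y,G\rangle$. So \eqref{eq:sub} yields
\[
\Re\langle G,S-\Zn\rangle\ge\lambda_t\big(\|S\|_*-\|\Zn\|_*\big)\ge-\tfrac14\lambda_t\sqrt{\bar r}\,\fro G+\tfrac12\lambda_t\|\PTp S\|_* .
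\]
Expanding $\Delta=(S-\Zn)+G$, we obtain
\[
\fro{Z_{t+1}-\Zn}^2\le\fro{S-\Zn}^2\le\fro\Delta^2-\fro G^2+\tfrac12\lambda_t\sqrt{\bar r}\,\fro G-\lambda_t\|\PTp S\|_* .
\]
Let $\lambda=\delta_t/(4\bar r\sqrt K)$. We claim that $\frac12\lambda_t\sqrt{\bar r}\fro G\le\frac12\fro G^2+\bar r\lambda^2/8$. If $\lambda_t=\lambda$, this is the AM--GM inequality. Otherwise $\lambda_t=\sigma_{\bar r+1}(Z_t)$, so $\fro G\ge\sqrt{\bar r}\lambda_t$ and the claim holds again. Using $\frac12\fro G^2\ge\lambda\fro G-\lambda^2/2$ and then \eqref{eq:inj}, we conclude that
\begin{align*}
\fro{Z_{t+1}-\Zn}^2&\le\fro\Delta^2-\lambda\big(\fro G+\|\PTp S\|_*\big)+\bar r\lambda^2\\
&\le\fro\Delta^2-\frac{\delta_t\fro\Delta}{8K\bar r}+\frac{\delta_t^2}{16K\bar r}.
\end{align*}
The last expression is convex in $\fro\Delta\in[0,\delta_t]$, and it is at most $\delta_{t+1}^2$ at both endpoints.\qed

\subsection{Proof of Lemma~\ref{lem:kernel}}\label{sec:kernel}
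We return to the original labels. Let $h$ be a unit vector. Let $A$ be the lift of the matrix whose $k$-th column is $h$ and whose other columns vanish. Then $\|A\|=1$. By Jensen's inequality and \eqref{eq:supp}, every matrix $Z$ satisfies
\begin{equation}\label{eq:band}
\sum_{i\in I_\ell}\|\cH^\dagger(Z)_i\|^2\le2^{-\ell}\fro{P_\ell ZQ_\ell}^2 .
\end{equation}

(a) We have $w_k\,h^*N_{kk}h=\fro{\PT A}^2\le\fro{U^*A}^2+\fro{AV}^2\le2\nu w_k$. Both claims follow, because $N\succeq0$ and $N^2\preceq N$.

(b) Every block $U_aV_{a'}^*$ has norm at most $\nu$. The second claim follows from \eqref{eq:band} and \eqref{eq:proj}.

(c) Let $M'$ come from the terms $UU^*A+AVV^*$ of $\PT(A)$, and let $M''$ come from $-UU^*AVV^*$. Then $M'_{ik}$ is the average, over $a+a'=i$, of
\[
U_aU_{k-a'}^*+(V_{k-a}V_{a'}^*)I_s,
\]
where blocks with indices out of range are zero. Each of the two terms has norm at most $\nu$. Moreover, $\sum_k\|h^*U_aU_{k-a'}^*\|^2=\|h^*U_a\|^2\le\nu$ and $\sum_k|V_{k-a}V_{a'}^*|^2\le\nu$. This proves the bounds on $M'$.

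For $k\in I_\ell$, the second identity in \eqref{eq:supp} shows that the $(a,a')$ block of $UU^*AVV^*$ has norm at most
\[
\sqrt\nu\,\big(\fro{U_aU^*P_\ell^\circ}+\|Q_\ell^\circ VV_{a'}^*\|\big).
\]
This bound does not depend on $h$ or on $k\in I_\ell$. By \eqref{eq:proj}, its Euclidean norm as a sequence in $\ell$ is at most $2\sqrt3\,\nu$. Averaging over $a+a'=i$ proves the bound on $M''$.

(d) Let $k\in I_{\ell'}$. Since $\PT(A)=UU^*A(I-VV^*)+AVV^*$, inequalities \eqref{eq:band} and \eqref{eq:proj} give $\|M_{I_\ell,k}h\|\le4\sqrt\nu$. So the indices $\ell'\in\{\ell,\ell+1,m\}$ contribute at most $48\nu$.

For $\ell+2\le\ell'<m$, write $A=A_1+A_2$ with $A_1=P^\circ_{\ell'}A$ and $A_2=(I-P^\circ_{\ell'})AQ^\circ_{\ell'}$. Then $P_\ell A_1=0$ and $A_2Q_\ell=0$, so
\[
P_\ell\PT(A)Q_\ell=P_\ell UU^*A_1(I-VV^*)Q_\ell+P_\ell(I-UU^*)A_2VV^*Q_\ell .
\]
Hence $\|M_{I_\ell,k}h\|^2\le2^{1-\ell}\big(\fro{P_\ell UU^*P^\circ_{\ell'}}^2+\fro{Q^\circ_{\ell'}VV^*Q_\ell}^2\big)$. By \eqref{eq:proj}, the sum of these bounds over $\ell'$ is at most $48\nu$.\qed

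\subsection{Proof of Lemma~\ref{lem:hankel}}\label{sec:hankel}
This is a finite version of a Littlewood--Paley bound for Hankel operators; see \cite{peller} for the classical theory. Let $\Gamma^2$ be the supremum of $\sum_\ell\|\hat z_\ell(\theta)\|^2$ over all real $\theta$. Let $A_\ell$ be the part of $\cH(z)$ on the band $I_\ell$.

The blocks of $A_\ell x$ are Fourier coefficients of $\hat z_\ell(\theta)\sum_{a'}x_{a'}e^{-\imath a'\theta}$. By Parseval's identity, $\sum_\ell\|A_\ell x\|^2\le\Gamma^2\|x\|^2$. In the same way, $\sum_\ell\|A_\ell^*x\|^2\le\Gamma^2\|x\|^2$. By \eqref{eq:supp},
\[
\cH(z)=\sum_\ell P^\circ_\ell A_\ell+\sum_\ell A_\ell Q^\circ_\ell-\sum_\ell P^\circ_\ell A_\ell Q^\circ_\ell .
\]
By \eqref{eq:proj} and the Cauchy--Schwarz inequality, the three sums have norms at most $\sqrt3\Gamma$, $\sqrt3\Gamma$ and $3\Gamma$. So $\|\cH(z)\|\le7\Gamma$. Finally, Bernstein's inequality for trigonometric polynomials shows that $\theta\mapsto(\hat z_\ell(\theta))_\ell$ is $n\Gamma$-Lipschitz. Its maximal norm on the grid is therefore at least $(1-\pi/8)\Gamma\ge\Gamma/2$.\qed

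\section{Proof of Theorem~\ref{thm:low}}\label{sec:low}
We adapt the Dirac comb example of Cand\`es, Romberg and Tao \cite{crt}. Let $f_1,\dots,f_s$ be the columns of the $s\times s$ Fourier matrix with unimodular entries. Let $b_j=\sqrt{\mu_0}f_i$ with probability $1/K$ for each $i$, and let $b_j=0$ otherwise. This distribution obeys Assumption~\ref{as:B}.

Draw $x_0^\natural,\dots,x_{r-1}^\natural$ as independent standard complex Gaussian vectors, and extend them with period $r$. Almost surely, this gives a target \eqref{eq:model} with $\tau_k=(k-1)/r$, $\|h_k\|=1$ and $d_k\ne0$. We have $\Zn=E_1\diag(d_k)E_2^{\mathsf T}$, where $E_1$ has block rows $(e^{-2\pi\imath\tau_ka}h_k)_k$ and $E_2$ has rows $(e^{-2\pi\imath\tau_ka'})_k$. Each of these rows has squared Frobenius norm $r$, and any $r$ consecutive ones have Gram matrix $rI$. Since $n_0\ge n/2\ge r$, both $E_1^*E_1$ and $E_2^*E_2$ dominate $r\lfloor n_0/r\rfloor I\succeq(n/4)I$. So Assumption~\ref{as:Z} holds with $\mu=4$.

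The target is described by the $sr$ independent Gaussian numbers $f_i^*x_a^\natural$, and each sample reveals at most one of them. A given number is never revealed with probability at least $(1-1/K)^{\lceil n/r\rceil}\ge e^{-4n/(Kr)}$. These events are independent for different $a$. For the same $a$ they are negatively correlated, since $1-2/K\le(1-1/K)^2$.

The count of unrevealed numbers thus has mean at least $\chi$ and variance at most its mean. By the second moment inequality, it is positive with probability at least $\chi/(1+\chi)$. In that case the conditional law of $\Xn$ given $(B,y)$ has no atoms, so the estimator fails almost surely. Averaging over the target shows that some fixed $\Xn$ has the stated failure probability.\qed

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}
We measure the error in the norm
\[
\sh A^2=\fro A^2+\frac1\omega\sum_{\ell=0}^m2^{-\ell}\|P_\ell AQ_\ell\|_*^2 .
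\]
By \eqref{eq:proj}, both $\tr(V^*\Omega V)$ and $\sum_\ell2^{-\ell}\fro{P_\ell U}^2$ are at most $\omega$. The inequality $\|JH^*\|_*\le\fro J\fro H$ therefore gives, for all $J$ and $H$ of compatible sizes,
\begin{equation}\label{eq:sharp}
\sh{JH^*}^2\le\fro J^2\Big(\|H\|^2+\frac{\tr(H^*\Omega H)}\omega\Big),\qquad\sh{JV^*}^2\le2\fro J^2,\qquad\sh{UJ^*}^2\le2\fro J^2 .
\end{equation}
The proof rests on two lemmas, proved in Sections~\ref{sec:rip} and~\ref{sec:trunc}. Let $\eta=1/300$.

\begin{lemma}\label{lem:rip}
Under the hypotheses of Theorem~\ref{thm:fast}, with probability at least $1-(sn)^{-10}$,
\[
|\langle A,(\cR-\cI)A\rangle|\le\eta\sh A^2\qquad\text{for all }A\in\C^{sn_1\times n_2}.
\]
\end{lemma}

\begin{lemma}\label{lem:trunc}
Consider one step of Algorithm~\ref{alg:2} with $\delta=\delta_{t+1}>0$, and let $E=W-\Zn$. If $|\langle E,A\rangle|\le\frac\delta{11}\sh A$ for all $A$, then $\sh{Z_{t+1}-\Zn}\le3\delta$.
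\end{lemma}

We work on the event of Lemma~\ref{lem:rip}, which does not depend on the target. Polarization and the definition of $\cR$ give
\begin{equation}\label{eq:pol}
|\langle A',(\cR-\cI)A\rangle|\le2\eta\sh{A'}\sh A,\qquad\|\cA\cG^*(A)\|^2\le(1+\eta)\sh A^2 .
\end{equation}
We prove $\sh{Z_t-\Zn}\le3\delta_t$ by induction. By \eqref{eq:sharp}, $\sh{\Zn}^2\le2\fro{\Zn}^2$. So $\|D\cA(\Xn)\|^2$ differs from $\fro{\Zn}^2$ by at most $2\eta\fro{\Zn}^2$, and
\[
0.99\fro{\Zn}\le\delta_0\le1.01\fro{\Zn}+2\varepsilon .
\]
This settles $t=0$. At step $t$,
\[
W-\Zn=(\cI-\cR)(Z_t-\Zn)+\cG\cA^*\big(D(y-\cA(\Xn))\big).
\]
By \eqref{eq:pol}, the hypothesis of Lemma~\ref{lem:trunc} holds, because
\[
6\eta\delta_t+\sqrt{1+\eta}\,\varepsilon\le\Big(\frac1{25}+\frac{1.002}{20}\Big)\delta_{t+1}\le\frac{\delta_{t+1}}{11}.
\]
This completes the induction. Finally,
\[
\fro{\cH(X_t-\Xn)}\le\fro{Z_t-\Zn}\le3\max\{2^{-t}\delta_0,20\varepsilon\}\le2^{2-t}\fro{\Zn}+60\varepsilon .
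\]

\subsection{Proof of Lemma~\ref{lem:rip}}\label{sec:rip}
Fix $\ell$. Let $\pi_j=2^\ell/w_j\le1$ for $j\in I_\ell$, and let $\pi_j=0$ otherwise. For $g=[g_0,\dots,g_{n-1}]\in\C^{s\times n}$, let $\|g\|_1$ be the sum of the moduli of the entries, and put
\[
\hat g_j=\sum_kg_ke^{2\pi\imath jk/n},\qquad\psi(g)=\frac1n\sum_j\pi_j\|\hat g_j\|^2,\qquad\Psi(g)=\frac1n\sum_j\pi_j|b_j^*\hat g_j|^2-\psi(g).
\]
Let $S=sn\omega\le C\mu sr\log(sn)$. Let $\Gamma$ be the supremum of $|\Psi|$ over $\mathcal T=\{g:\|g\|_1^2\le S,\ \psi(g)\le1\}$.

We compare $\Psi$ with a sum of identically distributed terms. Draw $n$ indices independently and uniformly, and let $N_j$ be the multiplicity of $j$. Let $b_{j,1}=b_j,b_{j,2},\dots$ be independent samples from $F$, and define
\[
\Psi'(g)=\frac1n\sum_j\sum_{i\le N_j}\pi_j|b_{j,i}^*\hat g_j|^2-\psi(g),\qquad\Gamma'=\sup_{\mathcal T}|\Psi'| .
\]
Lemma~\ref{lem:bdjr} applies in dimension $sn$, with any small constant $\delta$, once $c_0$ is large. It gives $\Gamma'\le2c_4\delta$ outside an event of probability $2\exp(-\delta^2n/(\mu_0S))$. We always have $\Gamma'\le\mu_0S\le n$, and $n/(\mu_0S)\ge c_0\log^3(sn)/C$. With $p=20\log(sn)$, it follows that $\|\Gamma'\|_{L^p}\le(2c_4+1)\delta$.

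The process $\Psi'-\E[\Psi'\mid(N_j)_j]$ is the double sum above with each term centered. Its conditional expectation given $(b_j)_j$ equals $\mathbb P(N_0\ge1)\,\Psi$, and $\mathbb P(N_0\ge1)\ge1/2$. By Jensen's inequality, $\|\Gamma\|_{L^p}\le4\|\Gamma'\|_{L^p}$. For small $\delta$, Markov's inequality gives $\Gamma\le\eta$ with probability at least $1-e^{-p}$. We take a union bound over $\ell$. By homogeneity, for every band,
\begin{equation}\label{eq:ripband}
|\Psi(g)|\le\eta\big(\psi(g)+\|g\|_1^2/S\big)\qquad\text{for all }g .
\end{equation}

Given $A$, define $g$ by $\hat g=\cH^*(P_\ell AQ_\ell)$. We claim that $\|g\|_1\le\sqrt s\,\|P_\ell AQ_\ell\|_*$. Indeed, $\cH^*$ maps a rank-one matrix to the convolution of its two factors, and this convolution has length $n$. By the Cauchy--Schwarz inequality and Parseval's identity, the Euclidean norms of its Fourier coefficients add up to at most the product of the norms of the factors. The claim follows from the singular value decomposition and $\|g_k\|_1\le\sqrt s\|g_k\|$.

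Let $X=\cG^*(A)$. By \eqref{eq:supp}, $\hat g_j=\sqrt{w_j}\,x_j$ for $j\in I_\ell$. Multiplying \eqref{eq:ripband} by $n2^{-\ell}$ gives
\[
\Big|\sum_{j\in I_\ell}\big(|b_j^*x_j|^2-\|x_j\|^2\big)\Big|\le\eta\Big(\sum_{j\in I_\ell}\|x_j\|^2+\frac{2^{-\ell}}\omega\|P_\ell AQ_\ell\|_*^2\Big).
\]
Summing over $\ell$ and using $\fro X\le\fro A$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:trunc}}\label{sec:trunc}
Put $\beta=\delta/11$. By duality and \eqref{eq:sharp},
\begin{equation}\label{eq:EH}
\fro{EH}^2\le\beta^2\big(\|H\|^2+\tr(H^*\Omega H)/\omega\big)\qquad\text{for all }H .
\end{equation}

\paragraph{Bounding the effect of $\Pi$.}
Suppose that $\sigma_q(E\Omega^{-1/2})>0$, and let $V'$ contain $q$ leading right singular vectors of $E\Omega^{-1/2}$. Apply \eqref{eq:EH} to $H=\Omega^{-1/2}V'$. Since $\Omega\succeq I/n$ and $q\ge n\omega$, we get
\[
q\,\sigma_q(E\Omega^{-1/2})^2\le\beta^2(n+q/\omega)\le2\beta^2q/\omega .
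\]
As $r\le q$, Weyl's inequality gives $\sigma_{2q}(W\Omega^{-1/2})\le\sigma_q(E\Omega^{-1/2})\le\beta\sqrt{2/\omega}$ in all cases. The matrix $G=(I-\Pi)\Zn$ satisfies $G=GVV^*$, and so
\[
\fro G\le\|(I-\Pi)W\Omega^{-1/2}\|\,\fro{\Omega^{1/2}V}+\fro{EV}\le3\sqrt2\,\beta\le5\beta .
\]

\paragraph{Bounding the truncation error.}
Let
\[
\widehat P=\widehat V\widehat V^*,\qquad\alpha=\fro{\Zn(I-\widehat P)},\qquad\tau^2=1+\tr(\Omega\widehat P)/\omega\ge1 .
\]
By \eqref{eq:EH}, $\fro{E\widehat V}\le\beta\tau$. The projection $\widehat P$ minimizes $\fro{\Pi W(I-P)}^2+\delta^2\tr(\Omega P)/\omega$ over orthogonal projections $P$ of rank at most $r$. The value at $P=VV^*$ is at most $\fro{\Pi E}^2+\delta^2$. Expanding $W=\Zn+E$, we obtain
\[
\fro{\Pi\Zn(I-\widehat P)}^2+\delta^2\tau^2\le2\delta^2+\fro{E\widehat V}^2+2|\langle E,\Pi\Zn(I-\widehat P)\rangle| .
\]
The first term on the left is at least $\alpha^2-25\beta^2$. Since $\Pi\Zn(I-\widehat P)=\Zn(I-\widehat P)-G+G\widehat P$, the inner product is at most $\sqrt2\beta\alpha+5\sqrt2\beta^2+5\beta^2\tau$ in modulus, by \eqref{eq:sharp}. Using $2\sqrt2\beta\alpha\le\alpha^2/2+4\beta^2$ and $\tau\ge1$, we find
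\[
\alpha^2+\delta^2\tau^2\le2\delta^2+\tfrac12\alpha^2+55\beta^2\tau^2\le2\delta^2+\tfrac12(\alpha^2+\delta^2\tau^2).
\]
Hence $\tau\le2$ and $\alpha\le\sqrt3\,\delta$. Finally, $Z_{t+1}-\Zn=(E\widehat V)\widehat V^*-\Zn(I-\widehat P)$, so \eqref{eq:sharp} gives
\[
\sh{Z_{t+1}-\Zn}\le\beta\tau^2+\sqrt2\,\alpha\le\big(\tfrac4{11}+\sqrt6\big)\delta\le3\delta .
\]
This proves the lemma.\qed

\section{Auxiliary Lemmas}\label{sec:aux}
\begin{lemma}[{\cite[Theorem 1.4]{tropp}}]\label{lem:bern}
Let $A_j$ be independent centered Hermitian $d\times d$ matrices with $\|A_j\|\le\beta$ and $\|\sum_j\E A_j^2\|\le\sigma^2$. Then for $t>0$,
\[
\mathbb P\Big(\Big\|\sum_jA_j\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2/2}{\sigma^2+\beta t/3}\Big).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{bdjr}}]\label{lem:bdjr}
There are absolute constants $c_2,c_3,c_4$ with the following property. Let $a_1,\dots,a_n$ be independent copies of a random vector $a\in\C^d$ with $\|a\|_\infty^2\le\mu_0$. Let $\mathcal T\subseteq\{g:\|g\|_1^2\le S\}$ and $0<\delta<c_2$. If $n\ge c_3\delta^{-2}\mu_0S\log(ed)\log^2(\mu_0S/\delta)$, then with probability at least $1-2\exp(-\delta^2n/(\mu_0S))$,
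\[
\sup_{g\in\mathcal T}\Big|\frac1n\sum_i|\langle a_i,g\rangle|^2-\E|\langle a,g\rangle|^2\Big|\le c_4\delta\Big(1+\sup_{g\in\mathcal T}\E|\langle a,g\rangle|^2\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:mart}
Let $d_1,\dots,d_n$ be martingale differences in a finite-dimensional Hilbert space, and let $\E_j$ denote expectation given the past of $d_j$. Suppose that almost surely
\[
\|d_j\|\le\beta,\qquad\sum_j\E_j\|d_j\|^2\le\sigma^2,\qquad\sup_{\|g\|=1}\sum_j\E_j|\langle g,d_j\rangle|^2\le\sigma_*^2 .
\]
(One may always take $\sigma_*=\sigma$.) Then for $p\ge\max\{2,\log n\}$, with probability at least $1-e^{-p}$,
\[
\Big\|\sum_jd_j\Big\|\le C(\sigma+\sqrt p\,\sigma_*+p\beta).
\]
\end{lemma}
\begin{proof}
We may regard the space as real. For real martingale differences $e_j$ and $p\ge2$, the Rosenthal--Burkholder inequality in the form of \cite[Theorem 4.1]{pinelis} states that
\[
\Big\|\sum_je_j\Big\|_{L^p}\le C\sqrt p\,\Big\|\Big(\sum_j\E_je_j^2\Big)^{1/2}\Big\|_{L^p}+Cp\,\big\|\max_j|e_j|\big\|_{L^p}.
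\]
Apply it to $e_j=\langle g,d_j\rangle$, where $g$ is an independent standard Gaussian vector revealed at the start. The left side is at least $C^{-1}\sqrt p$ times the $L^p$ norm of $\|\sum_jd_j\|$.

With the original randomness fixed, $(\sum_j\E_je_j^2)^{1/2}$ is a $\sigma_*$-Lipschitz function of $g$ with mean at most $\sigma$. By Gaussian concentration, its $L^p$ norm is at most $\sigma+C\sqrt p\,\sigma_*$. The last norm in the display is at most $Cn^{1/p}\sqrt p\,\beta$. Dividing by $\sqrt p$ and applying Markov's inequality proves the lemma.
\end{proof}

\section{Conclusion}\label{sec:conc}
For targets with bounded incoherence, the sample complexity of blind super-resolution in the random subspace model is of order $\mu_0sr\log(sn)$, whatever the condition number. It is attained by nuclear norm minimization and by a linearly convergent projected gradient method. With three more logarithmic factors, a rank-$r$ method recovers all incoherent targets stably in $\cO(\log(1/\epsilon))$ iterations.

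Two questions remain open. We have not obtained the single logarithm and the constant rate with one algorithm. Also, both of our methods differ from PGD--VHL, and we do not know whether its factorized iteration, started from the one-step spectral estimate, converges with a sample size linear in $s$ and $r$.

\end{document}
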